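\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sh}{\hat{s}}
\newcommand{\zb}{\bar{z}}
\newcommand{\xb}{\bar{\xi}}
\newcommand{\yb}{\bar{y}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Four-jet production in $k_T$-factorization:\\
double parton scattering without kinematic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct four-jet cuts which remove the kinematic damping of Double Parton Scattering
found in $k_T$-factorization at Leading Order. They use the complex logarithmic mean of two
jet transverse momenta and an azimuthal rule for pairing the jets. For all partonic channels
and arbitrary unintegrated densities, the contribution of partons with $k_T$ up to half the
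dijet scale $p_T$ equals the collinear cross section up to relative terms of order
$k_T^2/\sh$. At large rapidity separation the equality thus becomes exact to all orders in
$k_T/p_T$. Harder partons can only add to the rate. We give the leading correction in closed
form, find it positive in every channel, and show that no flavour-blind selection can cancel
it in all channels. By contrast, every set of thresholds on the $p_T$-ordered jets, symmetric
or asymmetric, leaves a correction linear in $k_T/p_T$.
\end{abstract}

\section{Introduction}

We use gauge-invariant off-shell amplitudes to determine analytically how the Double Parton
Scattering (DPS) contribution to four-jet production depends on the transverse momenta of the
incoming partons. This lets us design cuts for which high-energy factorization (HEF) and the
collinear approach agree. The main result is Eq.~(\ref{main}), together with Eq.~(\ref{Omega})
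and Table~\ref{tab}.

Refs.~\cite{Serino,Kutak1} found numerically that the DPS cross section with the CMS
cuts~\cite{CMS} drops from $125$~nb in the collinear approach to $33$~nb in HEF. They proposed
asymmetric cuts as a remedy, for which the drop is from $514$~nb to $297$~nb. Other cuts were
explored in~\cite{Kutak2}, and a similar damping was seen with parton showers in~\cite{FK}.

For two-body final states the sensitivity of symmetric cuts to recoil is an old
subject~\cite{KK,FR,Andersen,BD}. The work closest to ours is that of Salam and
Slade~\cite{SS}. They showed that asymmetric cuts are also linearly sensitive to the recoil,
and that sum and product cuts make the dependence quadratic. They also built cuts whose
acceptance for the isotropic decay of a Higgs boson is constant at low recoil. The idea of
curing the problem by redesigning the cuts is theirs. In our case the amplitudes themselves
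depend on the recoil, the parton densities fall steeply with $x$, and it is not known which
jets come from which scattering. We are not aware of an earlier construction which deals with
these features.

\section{Calculations and comparison to the collinear approach}

\subsection{Double-parton scattering in HEF}

We work at Leading Order with the factorized ansatz of~\cite{Serino,Kutak1},
\begin{equation}
d\sigma_{DPS}=\frac{1}{2\sigma_{eff}}\,d\sigma_{2j}\,d\sigma'_{2j}\;
\theta(1-x_1-x_1')\,\theta(1-x_2-x_2')\,,
\label{dps}
\end{equation}
where $d\sigma_{2j}$ is the dijet cross section summed over channels and primes refer to the
second scattering. Transverse vectors are written as complex numbers: $k_1,k_2$ for the
incoming partons, $p_1,p_2$ for the jets, and $q=k_1+k_2=p_1+p_2$ for the recoil. The jets are
labelled so that $\Delta y=y_1-y_2\geq0$. We set $\yb=\frac12\ln(x_1/x_2)$ and
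$\sh=x_1x_2s$, and the flux factor is $2\sh$. Then
\begin{align}
d\sigma_{2j}&=\alpha_s^2\sum_{i,j}\F_i(x_1,|k_1|,\mu)\,\F_j(x_2,|k_2|,\mu)\;h_{ij}\;
d^2k_1\,d^2k_2\,d\yb\,d\Delta y\,\frac{d^2p_1}{|p_1|^2|p_2|^2}\,,
\label{dijet}\\
h_{ij}&=\frac{|p_1|^2|p_2|^2}{\sh^2}\sum_{l_1,l_2}m(i^*j^*\to l_1l_2)\,,
\qquad m=\overline{|\mathcal M|^2}/g^4\,. \nn
\end{align}
The last sum runs over ordered pairs of parton species, which takes care of symmetry factors.

The transverse momentum dependent (TMD) densities $\F_i$ are non-negative and otherwise
arbitrary. For each scattering we take $\mu_F=\mu_R=\mu=P/2$, where $P$ is the dijet scale
defined in Section~\ref{sec:var}. Without recoil, $P$ is the jet $p_T$. The collinear
densities are
\begin{equation}
xf_i(x,\mu)=\int_{|k|\leq P/2}d^2k\;\F_i(x,|k|,\mu)\,,
\label{norm}
\end{equation}
which is the normalization condition of the Kimber-Martin-Ryskin (KMR)
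prescription~\cite{KMR}. Any other function $\mu(P)$ may be used, provided $f_i$ is defined
by~(\ref{norm}). We call \emph{core} the part of the integration region where
$|k_1|,|k_2|\leq P/2$. It contains recoils as large as $|q|=P$.

We need three known properties of the tree-level off-shell amplitudes.
\begin{itemize}
\item[(A)] By the Feynman rules of~\cite{vHKK,vHKS}, $|k_1|^2|k_2|^2\,m$ is a rational
function of the momenta. Its denominators are the $s$-, $t$- and $u$-channel propagators and
the light-cone components $p_1^\pm$, $p_2^\pm$, $p_1^\pm+p_2^\pm$.
\item[(B)] When $k_1\to0$ or $k_2\to0$, $m$ stays bounded, and its average over the direction
of that vector tends to the matrix element with that leg on shell~\cite{vHKK,vHKS}.
\item[(C)] When $\Delta y\to\infty$ at fixed transverse momenta, $m/\sh^2$ vanishes unless a
gluon can be exchanged between the jets. In that case it factorizes~\cite{KLF,BF},
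\begin{equation}
\frac{m}{\sh^2}\to\frac{C_iC_j}{2}\,\frac{V_i(k_1,p_1)\,V_j(k_2,p_2)}{|k_1-p_1|^4}\,,
\label{regge}
\end{equation}
with $C_g=3$, $C_q=4/3$, and $V=1$ for an on-shell leg.
\end{itemize}

\subsection{Matrix elements with one off-shell parton}

Explicit matrix elements are needed only for $k_2=0$. We define
\begin{gather}
z=\frac{p_1^-}{p_1^-+p_2^-}\,,\qquad \xi=\frac{p_2^+}{p_1^++p_2^+}\,,\qquad
\tau=\frac{|q|^2}{\sh}\,,\qquad \zb=1-z\,,\qquad \xb=1-\xi\,,\nn\\
X_s=1-\tau\,,\qquad X_t=z\xi\,,\qquad X_u=\zb\xb\,,\qquad \Pi=X_sX_tX_u\,.
\end{gather}
Let $a,b$ be the longitudinal parts of the incoming momenta, with $a$ along the plus
direction. In units of $\sh$, the squared moduli of the spinor products $\langle ab\rangle$,
$\langle a1\rangle$, $\langle a2\rangle$, $\langle b1\rangle$, $\langle b2\rangle$,
$\langle 12\rangle$ are $1,z,\zb,\xb,\xi,X_s$. Also $|p_1|^2|p_2|^2/\sh^2=X_tX_u$. With the
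channels numbered as in~\cite{Serino}, the functions $m$ are
\begin{align}
\#1\quad g^*g\to gg:&\quad \tfrac98\,(1+z^4+\zb^4)\,(X_s+X_t+X_u)/\Pi\,,\nn\\
\#2\quad g^*g\to q\bar q:&\quad \tfrac3{16}\,z\zb\,(z^2+\zb^2)\,(X_t+X_u-X_s/9)/\Pi\,,\nn\\
\#3\quad g^*q\to gq:&\quad \tfrac12\,(\zb+\zb^3)\,(X_s+X_u-X_t/9)/\Pi\,,\nn\\
\#3\quad q^*g\to qg:&\quad \tfrac12\,(\xb+\zb^3X_s+z^3\tau)\,(X_s+X_u-X_t/9)/\Pi\,,\nn\\
\#4\quad q^*\bar q\to q\bar q:&\quad m_{\#5}+m_{\#8}
 +\tfrac4{27}\,\zb^2\,(X_s+X_t-X_u)/(X_sX_t)\,,\nn\\
\#5\quad q^*\bar q\to q'\bar q':&\quad \tfrac49\,(z^2+\zb^2)/X_s\,,\nn\\
\#6\quad q^*\bar q\to gg:&\quad \tfrac43\,(z^3\xb+\zb^3\xi+\tau)\,(X_t+X_u-X_s/9)/\Pi\,,\nn\\
\#7\quad q^*q\to qq:&\quad m_{\#8}+\tfrac49\,(1+z^2)/X_u
 -\tfrac4{27}\,(X_s-X_t-X_u)/(X_tX_u)\,,\nn\\
\#8\quad q^*q'\to qq':&\quad \tfrac49\,(1+\zb^2)/X_t\,.
\label{me}
\end{align}
Channel \#8 includes $q\bar q'$, and charge conjugation gives the remaining cases.

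The lines with an off-shell gluon are Eqs.~(3.23), (3.25) and (3.26) of~\cite{Kotko}. Those
with an off-shell quark and two gluons are the colour-summed squares of Eqs.~(22)--(28)
of~\cite{vHKS}.

For four quarks we follow~\cite{vHKS} and replace the off-shell leg by an auxiliary quark $Q$
and an auxiliary photon $\gamma$, whose momenta grow like $\Lambda a$, with
$|\langle Q\gamma\rangle|=|k_1|$. Let the line of $Q$ end on parton $r$, and let $l,l'$ be the
other two partons, with $l$ of the same helicity as $Q$ in the all-outgoing convention. The
five-point MHV amplitude~\cite{MP} is proportional to
$\langle Ql\rangle^2/(\langle Q\gamma\rangle\langle\gamma r\rangle\langle ll'\rangle)$, and the
opposite photon helicity is suppressed by $1/\Lambda$. For $\Lambda\to\infty$ each flavour
flow therefore contributes $\langle al\rangle^2/(\langle ar\rangle\langle ll'\rangle)$, or its
conjugate, times a common factor. The Schouten identity gives the interference of two flows in
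terms of $X_s,X_t,X_u$, and the constants are those of the on-shell limit.

For $\Delta y\to\infty$ we have $z,\xi,\tau\to0$, and (\ref{me}) gives $h_{ij}\to C_iC_j/2$ for
every initial state. Since $k_1-p_1=p_2$ when $k_2=0$, comparison with~(\ref{regge}) gives
$V_i(k,p)=|k-p|^2/|p|^2$ for gluons and quarks alike. This is the familiar square of the
Reggeon vertices. Inserting it in~(\ref{regge}) and using $k_1-p_1=p_2-k_2$, we obtain for
\emph{two} off-shell legs
\begin{equation}
\lim_{\Delta y\to\infty}h_{ij}=\tfrac12\,C_iC_j\qquad(k_1\neq p_1)\,.
\label{flat}
\end{equation}

\subsection{Dijet variables from the logarithmic mean}\label{sec:var}

In the limit~(\ref{flat}) all the dependence on the jet transverse momenta sits in the measure
of~(\ref{dijet}). We now choose variables in which this measure does not depend on the recoil.
Let
\begin{equation}
w=u+iv=\ln\Big(-\frac{p_1}{p_2}\Big)\,,\quad |v|<\pi\,,\qquad
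L=\rho\,e^{i\phi}=\frac{p_1+p_2}{w}=-p_2\int_0^1 e^{tw}\,dt\,.
\label{L}
\end{equation}
Thus $u=\ln|p_1/p_2|$ and $|v|=\pi-\Delta\phi_{12}$, while $L$ is the logarithmic mean of $p_1$
and $-p_2$. The inverse relations
\begin{equation}
w=\frac qL\,,\qquad p_1=\frac{L\,w}{1-e^{-w}}\,,\qquad p_2=-\frac{L\,w}{e^{w}-1}
\label{inv}
\end{equation}
are analytic at $q=0$. At fixed $q$ we have $dw=q\,dp_1/(p_1p_2)=-q\,dL/L^2$. Hence, exactly,
\begin{equation}
\frac{d^2p_1}{|p_1|^2|p_2|^2}=\frac{d^2L}{|L|^4}\,.
\label{measure}
\end{equation}

Next we associate with the dijet a balanced dijet with the \emph{same} $x_1$ and $x_2$. Its
rapidity separation $Y$ and its transverse momentum $P$ are defined by
\begin{equation}
\sinh\frac Y2=\frac{\sqrt{|p_1||p_2|}}{\rho}\,\sinh\frac{\Delta y}2\,,\qquad
P=\frac{\sqrt{\sh}}{2\cosh(Y/2)}\,.
\label{PY}
\end{equation}
The variables $\Phi=(P,Y,\yb)$ are measurable, because
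$x_{1,2}\sqrt s=|p_1|e^{\pm y_1}+|p_2|e^{\pm y_2}$. We use the abbreviations
\begin{equation}
A=\frac{|p_1|+|p_2|}2\,,\quad G=\sqrt{|p_1||p_2|}\,,\quad T=\tanh\frac Y2\,,\quad
\zeta=\frac{P^2}{\sh}=\frac{1-T^2}{4}\,.
\end{equation}
From $\sh=4A^2+4G^2\sinh^2(\Delta y/2)$ and $|q|^2=2G^2(\cosh u-\cos v)$ we get
\begin{equation}
P^2=(1-T^2)A^2+T^2\rho^2\,,\qquad
\frac{|q|^2}{4A^2}=1-\frac{\cos^2(v/2)}{\cosh^2(u/2)}\,.
\label{PA}
\end{equation}
The integral in~(\ref{L}) and the convexity of $e^{tu}$ give $\rho\leq A$, so that
$\rho\leq P\leq A$.

We check that $(P,Y,\phi)$ are good coordinates at fixed $q$. At fixed $L$, the map
$\Delta y\mapsto Y$ is a bijection of $[0,\infty)$, with
\begin{equation}
\frac{\partial\Delta y}{\partial Y}=\frac{\tanh(\Delta y/2)}{T}
=\frac{\rho}{\sqrt{(1-T^2)G^2+T^2\rho^2}}\,.
\label{dy}
\end{equation}
Now fix $q\neq0$, $\phi$ and $T\in[0,1]$, and lower $\rho$ from infinity. Then $w$ moves
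outwards along a ray until $|v|=\pi$ or $|u|=\infty$. The right-hand side of the second
equation in~(\ref{PA}) rises from $0$ to $1$ with non-zero derivative. So $A$ falls from
infinity to $|q|/2$, and $\partial P/\partial\rho>0$. As $\rho\leq P\leq A$, every value
$P>|q|/2$ is reached exactly once. For $q=0$ we simply have $P=\rho$. By the implicit function
theorem, $\rho$ is an analytic function of $(P,T,\phi,q)$ on the whole core, including $q=0$
and $T=1$.

The core part of~(\ref{dijet}) is therefore
\begin{equation}
d\sigma_{2j}=\Omega(\Phi)\,d\Phi\,,\qquad
d\Phi=2\pi\alpha_s^2\,\frac{dP}{P^3}\,dY\,d\yb\,,\qquad
\Omega=\sum_{i,j}\int_{\rm core}d^2k_1\,d^2k_2\;\F_i\,\F_j\,H_{ij}\,.
\label{core}
\end{equation}
Here $H_{ij}$ is the average of $J\,h_{ij}$ over the directions of $k_1$ and $k_2$, and
\begin{equation}
J=\frac{P^3}{\rho^3}\,\Big(\frac{\partial P}{\partial\rho}\Big)^{-1}\,
\frac{\partial\Delta y}{\partial Y}\,.
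\label{J}
\end{equation}
Note that $J=1$ if $q=0$ or $T=1$. The arguments $x_1,x_2,\mu$ of the TMDs depend on $\Phi$
alone.

We shall also need three bounds, valid in the core:
\begin{equation}
|p_{1,2}|\geq\frac P2\,,\qquad \Delta\phi_{12}\geq\frac{2\pi}3\,,\qquad
|y_{1,2}-\yb|\leq\frac Y2+\ln2\,.
\label{bounds}
\end{equation}
The first follows from $|p_{1,2}|\geq A-|q|/2$. The second follows from~(\ref{PA}), which gives
$\sin^2(v/2)\leq|q|^2/(4A^2)\leq1/4$. For the third, go to the frame $\yb=0$. There the jets
have opposite longitudinal momenta $\pm p_z$, and $\sh=(E_1+E_2)^2\geq4A^2+4p_z^2$. Hence
$|p_z|\leq\rho\sinh(Y/2)$ and $|\sinh y_{1,2}|\leq2\sinh(Y/2)\leq\sinh(Y/2+\ln2)$.

\subsection{Comparison to the collinear dijet cross section at finite recoil}

We show that, throughout the core and for all $Y$,
\begin{equation}
H_{ij}=B_{ij}(\zeta)+\frac{\Gamma_{ij}(\zeta)\,|k_1|^2+\Gamma_{ji}(\zeta)\,|k_2|^2}{\sh}+R_{ij}\,,
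\qquad |R_{ij}|\leq K\,\frac{(|k_1|^2+|k_2|^2)^2}{P^2\,\sh}\,.
\label{H}
\end{equation}
Here $B_{ij}$ is the on-shell value of $h_{ij}$ at $\Delta y=Y$, and $K$ is a pure number.

By scale and rotation invariance we may set $P=1$ and $\phi=0$. We first prove that
$|k_1|^2|k_2|^2Jh_{ij}$ is analytic in $(T,k_1,k_2)$ on the compact set $0\leq T\leq1$,
$|k_{1,2}|\leq1/2$. By~(\ref{inv}), (\ref{dy}) and~(\ref{J}), the quantities $p_1$, $p_2$, $J$
and $\epsilon=e^{-\Delta y}$ are analytic there, and $\epsilon=0$ exactly at $T=1$. Up to
signs, the three propagator denominators in (A) are
\begin{equation}
G^2\big(\epsilon^{-1}+\epsilon+2\cos v\big)\,,\qquad
G^2\epsilon+|k_1-p_1|^2\,,\qquad G^2\epsilon^{-1}+|k_1-p_2|^2\,.
\end{equation}
For $T<1$ neither these nor the light-cone components vanish, by~(\ref{bounds}).

At $T=1$ we have $\rho=1$ and $|w|\leq1$. Then (\ref{inv}) gives
\begin{equation}
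|p_1|\geq\frac{|w|}{e^{|w|}-1}\geq\frac1{e-1}>\frac12\geq|k_1|\,,
\end{equation}
so that $k_1\neq p_1$. In the frame $y_1=0$, every denominator is thus a power of $\epsilon$
times a non-vanishing analytic function. The only possible singularity of
$|k_1|^2|k_2|^2h_{ij}$ is a pole at $\epsilon=0$, and this is excluded by the finite
limit~(\ref{flat}). This proves analyticity.

After the two azimuthal averages, the function is analytic in $(T,|k_1|^2,|k_2|^2)$. By (B) it
vanishes at $|k_1|^2=0$ and at $|k_2|^2=0$. We may therefore divide by $|k_1|^2|k_2|^2$, and
$H_{ij}$ itself is analytic in these variables.

Finally, $H_{ij}-B_{ij}$ vanishes identically at $T=1$, because of~(\ref{flat}) and $J=1$. It
is thus $\zeta$ times an analytic function. By (B) this function vanishes at $k_1=k_2=0$.
Taylor's formula in $|k_1|^2$ and $|k_2|^2$ on the compact set now gives~(\ref{H}). Reflection
of the beam axis shows that the coefficient of $|k_2|^2$ is that of $|k_1|^2$ with $i$ and $j$
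exchanged.

Inserting (\ref{H}) in~(\ref{core}) and using~(\ref{norm}), we find
\begin{equation}
\Omega=\sum_{i,j}x_1f_i(x_1,\mu)\,x_2f_j(x_2,\mu)
\left[B_{ij}+\frac{\Gamma_{ij}\langle|k_1|^2\rangle+\Gamma_{ji}\langle|k_2|^2\rangle}{\sh}
+\langle R_{ij}\rangle\right],
\label{Omega}
\end{equation}
where the averages are taken over the core with weight $\F_i\F_j$. The term $B_{ij}$ is the
collinear result. All other terms, of any order in $k_T/P$, carry a factor $k_T^2/\sh$, and
$\sh\geq P^2e^Y$.

\subsection{The leading correction in all channels}

To compute $\Gamma_{ij}$ we set $k_2=0$ and expand in $w$. From~(\ref{inv}) and~(\ref{PA}), up
to $O(w^4)$,
\begin{equation}
\frac{G^2}{\rho^2}=1-\frac{{\rm Re}\,w^2}{12}\,,\qquad
\frac{P^2}{\rho^2}=1+\zeta\Big(u^2-\frac{{\rm Re}\,w^2}{3}\Big)\,.
\end{equation}
At this order $P^2-\rho^2$ does not depend on $\rho$, so $\partial P/\partial\rho=\rho/P$.
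Multiples of ${\rm Re}\,w^2$ drop out of the azimuthal average. Apart from them,
$J=1+2\zeta u^2$ and $\Delta y=Y$.

Since $\zeta|w|^2=\tau$ at this order, the average of $Jh$ is $h+\tau\,(h+\D h)$, where
\begin{equation}
\D=\frac1{4\zeta}\big(\partial_u^2+\partial_v^2\big)
\end{equation}
and everything is evaluated at $w=0$, $\Delta y=Y$. At that point $\xi=z$ and $z\zb=\zeta$.
The variables in~(\ref{me}) depend on $w$ through
\begin{equation}
z=\frac1{1+e^{\Delta y-u}}\,,\qquad \xi=\frac1{1+e^{\Delta y+u}}\,,\qquad
(X_s,X_t,X_u)=\frac{\big(2\cosh\Delta y+2\cos v,\;e^{-\Delta y},\;e^{\Delta y}\big)}
{2\cosh\Delta y+2\cosh u}\,.
\end{equation}
The $X$'s have no first derivatives at $w=0$. Hence $\D$ obeys the Leibniz rule whenever one
factor is a function of the $X$'s alone. For any function $N(z)$,
\begin{gather}
\D X_s=-1\,,\qquad \D X_t=-\tfrac12X_t\,,\qquad \D X_u=-\tfrac12X_u\,,\nn\\
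\D N=\tfrac14\,(z\zb\,N')'\,,\qquad \D\big[(\xi-z)N\big]=-\zeta N'\,.
\label{rules}
\end{gather}
As $h=X_tX_u\sum m$, we arrive at
\begin{equation}
B_{ij}=\zeta^2\sum_{l_1,l_2}m\,,\qquad \Gamma_{ij}=\zeta^2\sum_{l_1,l_2}\D m\,.
\end{equation}

For example, in channel \#1 we have $N=1+z^4+\zb^4=2(1-\zeta)^2$ and
$\D N=-1+8\zeta-10\zeta^2$. The other factor, $W=(X_s+X_t+X_u)/\Pi$, has
$\zeta^2W=2(1-\zeta)$ and $\zeta^2\D W=\frac52-3\zeta$. Then $\frac98\zeta^2(W\D N+N\D W)$ is
the first entry for $\Gamma$ in Table~\ref{tab}. The other entries follow from~(\ref{me})
and~(\ref{rules}) in the same way, adding the term with $z\leftrightarrow\zb$ when the final
partons are distinct.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{clll}
\hline
 & channel & $B$ & $\Gamma$\\
\hline
\#1 & $g^*g\to gg$ & $\frac92(1-\zeta)^3$ & $\frac98(1-\zeta)(3+5\zeta-14\zeta^2)$\\
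\#2 & $g^*g\to q\bar q$ & $\frac1{12}\zeta(1-2\zeta)(4-9\zeta)$
    & $\frac1{24}(2-20\zeta+91\zeta^2-126\zeta^3)$\\
\#3 & $g^*q\to gq$ & $\frac29(9-25\zeta+11\zeta^2)$ & $\frac1{18}(29-32\zeta-30\zeta^2)$\\
\#3 & $q^*g\to qg$ & $\frac29(9-25\zeta+11\zeta^2)$ & $\frac1{18}(19+18\zeta-70\zeta^2)$\\
\#4 & $q^*\bar q\to q\bar q$ & $\frac8{27}(3-8\zeta+3\zeta^2-6\zeta^3)$
    & $\frac4{27}(1+3\zeta-5\zeta^2+6\zeta^3)$\\
\#5 & $q^*\bar q\to q'\bar q'$ & $\frac89\zeta^2(1-2\zeta)$ & $\frac49\zeta^2(1+2\zeta)$\\
\#6 & $q^*\bar q\to gg$ & $\frac8{27}\zeta(1-2\zeta)(4-9\zeta)$
    & $\frac4{27}(10-14\zeta-11\zeta^2-18\zeta^3)$\\
\#7 & $q^*q\to qq$ & $\frac8{27}(3-10\zeta+3\zeta^2)$ & $\frac4{27}(1-2\zeta)(2+3\zeta)$\\
\#8 & $q^*q'\to qq'$ & $\frac89(1-3\zeta+\zeta^2)$ & $\frac29(1-4\zeta^2)$\\
\hline
\end{tabular}
\caption{Contributions of each channel, per final-state flavour, to the collinear term and to
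the coefficient of $k_T^2/\sh$ in~(\ref{Omega}). The star marks the parton carrying $k_T$.}
\label{tab}
\end{table}

Every $\Gamma$ is positive in the physical range $0<\zeta\leq1/4$. This is immediate except for
\#2, where the polynomial is at least $2-20\zeta+\frac{119}2\zeta^2$, which has negative
discriminant. For $gg\to gg$ one has $3/4\leq\Gamma/B\leq3/2$.

\subsection{Symmetric and asymmetric cuts}

Before using these results for four jets, we examine the usual cuts. Let
$c_1\geq c_2\geq c_3\geq c_4>0$ be thresholds on the $p_T$-ordered jets, supplemented by
rapidity and $\Delta R$ cuts. We take TMDs of bounded support, continuous in $x$ and $\mu$, and
scale their widths by $\lambda\to0$ at fixed normalization.

Label the dijets so that $P>P'$. Without recoil the thresholds select $P>c_1$ and $P'>c_3$. Let
$D_1$ be the collinear $d\sigma_{DPS}/dP$ at $P=c_1$, and $D_3$ the collinear
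$d\sigma_{DPS}/dP'$ at $P'=c_3$. Then $D_3>0$, while $D_1>0$ unless $c_1=c_3$.

By (B), the Taylor series of $|k_1|^2|k_2|^2Jh$ starts with a term quadratic in each of $k_1$
and $k_2$. The weight of an event is thus even under reversal of all the $k$'s at order
$\lambda^0$, and odd at order $\lambda$. The odd part integrates to zero. The rapidity and
$\Delta R$ cuts have distinct smooth boundaries. Their displacements are linear in the $k$'s
and integrate to zero as well. Regions close to two distinct boundaries contribute
$o(\lambda)$.

There remain the boundaries $P=c_1$ and $P'=c_3$. By~(\ref{inv}), the harder and the softer jet
of a dijet have transverse momenta $P\pm\frac12|q_\parallel|+O(\lambda^2)$, where
$q_\parallel$ is the component of $q$ along $L$. If $c_1=c_2$ the softer jet decides whether
the event passes, and if $c_1>c_2$ the harder one does. The same applies to $c_3$ and $c_4$.
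Therefore
\begin{equation}
\sigma^{HEF}_{DPS}-\sigma^{coll}_{DPS}=\eta_1\,\ell_1D_1+\eta_3\,\ell_3D_3+o(\lambda)\,,
\qquad
\eta_n=\begin{cases}-1&c_n=c_{n+1}\,,\\ +1&c_n>c_{n+1}\,.\end{cases}
\label{linear}
\end{equation}
Here $\ell_1$ and $\ell_3$ are the averages of $|q_\parallel|/2$ and $|q'_\parallel|/2$ on the
respective boundaries, taken with the weight of order $\lambda^0$. They are positive and
proportional to $\lambda$. Eq.~(\ref{linear}) extends the two-body linear terms discussed
in~\cite{SS} to DPS.

No choice of thresholds removes the linear term for all TMDs. If $\eta_1=\eta_3$ or $c_1=c_3$,
it never vanishes. This includes the case of four different thresholds mentioned
in~\cite{FK}. In the other cases, a cancellation requires tuning the TMD widths at two
different scales against each other.

For the CMS thresholds $(50,50,20,20)$~GeV both terms in~(\ref{linear}) are negative. For the
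thresholds $(35,20,20,20)$~GeV of~\cite{Serino} the softer dijet is still damped, and a gain on
the harder dijet works against this loss. This agrees qualitatively with the two drops quoted
in the Introduction.

\subsection{HEF predictions for a new set of cuts}

Four jets can be paired in three ways. To a pairing we assign the smaller of its two azimuthal
separations, for instance $d(12|34)=\min(\Delta\phi_{12},\Delta\phi_{34})$. We propose the
following cuts.
\begin{enumerate}
\item The jets satisfy $p_T>p_{min}$, $|y|<y_{max}$ and $\Delta R>R$, with $R\leq\pi/6$.
\item One pairing has $d\geq2\pi/3$, and the values $d',d''$ of the other two satisfy
$|d'-d''|<\pi/3$.
\item The variables $\Phi,\Phi'$ of the two dijets in that pairing pass a cut
$\Theta(\Phi,\Phi')=\Theta(\Phi',\Phi)$. This cut is arbitrary, provided it implies
$P>2p_{min}$ and $|\yb|+Y/2<y_{max}-\ln2$ for both dijets.
\end{enumerate}
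With the CMS jet acceptance, $p_{min}=20$~GeV, $y_{max}=4.7$ and $R=0.5$, one may take
$P>40$~GeV and $|\yb|+Y/2<4$ for each dijet.

We first analyse the second cut. Suppose $d=d(12|34)\geq2\pi/3$. After a rotation, and possibly
an exchange of jets 3 and 4, the four azimuths are
\begin{equation}
\alpha\,,\quad \pi-\alpha\,,\quad \psi+\beta\,,\quad \psi+\pi-\beta\,,\qquad
|\alpha|,|\beta|\leq\frac\pi6\,,\quad 0\leq\psi\leq\pi\,.
\end{equation}
The angles between paired jets are $\psi\pm(\alpha-\beta)$ for $(13|24)$ and
$\pi-\psi\pm(\alpha+\beta)$ for $(14|23)$. Hence
\begin{equation}
d'=\big|\psi-|\alpha-\beta|\big|\,,\qquad d''=\big|\pi-|\alpha+\beta|-\psi\big|\,.
\end{equation}
These are the distances of $\psi$ from two points of $[0,\pi]$ whose separation is
$\pi-2\max(|\alpha|,|\beta|)=d$. If $\psi_0$ is their midpoint, then
$|d'-d''|=\min(2|\psi-\psi_0|,\,d)$. The second cut is therefore equivalent to
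\begin{equation}
|\psi-\psi_0|<\frac\pi6\,,\qquad\text{which implies}\qquad
\frac\pi6<d',d''<\frac{2\pi}3\,.
\label{window}
\end{equation}

Now consider a DPS event with both scatterings in the core. Eq.~(\ref{window}) has three
consequences.
\begin{itemize}
\item An accepted event has only one pairing with $d\geq2\pi/3$. By~(\ref{bounds}) the true
pairing has this property, so the jets are never mispaired.
\item The weight~(\ref{dps}) is invariant under rotations of one dijet, a feature also used in
DPS measurements~\cite{ATLAS}. The window in $\psi$ always has length $\pi/3$, so the second
cut has efficiency exactly $1/3$, whatever the recoils.
\item Any two jets are more than $\pi/6$ apart in azimuth. Together with~(\ref{bounds}), this
means that the first cut rejects no event which passes the other two.
\end{itemize}

Outside the core the integrand is non-negative. We conclude that
\begin{equation}
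\boxed{\;\sigma^{HEF}_{DPS}\;\geq\;\sigma^{core}_{DPS}
=\frac1{6\sigma_{eff}}\int d\Phi\,d\Phi'\;\Theta(\Phi,\Phi')\,\Omega(\Phi)\,\Omega(\Phi')
\prod_{n=1,2}\theta(1-x_n-x_n')\;}
\label{main}
\end{equation}
with $\Omega$ given by~(\ref{Omega}). Equality holds if the TMDs vanish for $k_T>P/2$. The
collinear cross section with the same cuts is the same integral, with only $B_{ij}$ kept in
$\Omega$.

For every initial state, $B_{ij}$ is bounded away from zero. So in every bin of $(\Phi,\Phi')$
\begin{equation}
\frac{d\sigma^{core}_{DPS}}{d\sigma^{coll}_{DPS}}
=1+O\Big(\frac{\langle k_T^2\rangle}{\sh}\Big)
  +O\Big(\frac{\langle k_T'^2\rangle}{\sh'}\Big)\,,
\label{ratio}
\end{equation}
with constants that depend neither on the TMDs nor on the kinematics. For $Y,Y'\to\infty$ the
ratio tends to one, even when the recoils are as large as $P$ and $P'$. For narrow TMDs it
exceeds one, because $\Gamma>0$.

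To illustrate the size of the leading terms, take $gg\to gg$ with
$\langle k_T^2\rangle=(10~\text{GeV})^2$ on each leg. For a Gaussian shape, neglecting gluon
polarization, $\ell\simeq4$~GeV. With a dijet rate falling as $c^{-4}$, a symmetric cut at
$c=40$~GeV then gives a linear term $-4\ell/c\simeq-40\%$ per dijet. At $P=40$~GeV, the leading
correction in~(\ref{Omega}) is instead $+4.7\%$ per dijet at $Y=0$ and $+0.5\%$ at $Y=3$.

\subsection{Optimality of the residual correction}

Our derivation holds separately for each set of incoming partons, with an independent TMD for
each parton. In this form, the order of the correction in~(\ref{ratio}) cannot be improved by
any selection which is blind to flavour.

To see this, keep the second scattering collinear and let the first be $qg\to qg$, summed over
the two assignments to the beams. Give the quark and the gluon the same $x$-distribution. We
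compare two cases: either the gluon carries a transverse momentum of fixed modulus and the
quark none, or the other way round. They have the same final states and the same collinear
limit.

Exchanging the beams, together with the jet labels, acts on~(\ref{me}) as
$z\leftrightarrow\xi$. Exchanging the final partons acts as $(z,\xi)\to(\zb,\xb)$. Summing the
two lines \#3 over these exchanges gives, exactly,
\begin{equation}
\sum m_{g^*q}-\sum m_{q^*g}
=\frac{5\,\tau}{9\,\Pi}\,(1-z-\xi)\,\big[\chi(z)-\chi(1-\xi)\big]\,,\qquad
\chi(z)=(1-z)^3-z^3\,.
\end{equation}
Since $\chi$ is decreasing, this is positive everywhere except at $z+\xi=1$, that is at
$\Delta y=0$. For small recoil it tends to $\frac{10}9\,\tau\,(1-4\zeta)(1-\zeta)/\zeta^2$.

Take any cut, or non-negative weight, which depends only on the jet momenta and has a non-zero
limit for vanishing recoil. The two cross sections then differ by a strictly positive term of
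order $k_T^2/\sh$. At least one of them must differ from the collinear result at that order.

\section{Conclusions}

We have studied analytically the damping of the DPS four-jet cross section in high-energy
factorization. With thresholds on the $p_T$-ordered jets, the cross section depends linearly on
the parton transverse momenta. Asymmetric thresholds only change the signs of the two terms
in~(\ref{linear}).

Cuts on the variables~(\ref{PY}), combined with the azimuthal pairing rule, remove the damping.
For parton transverse momenta up to $P/2$, the HEF and collinear results differ by terms of
order $k_T^2/\sh$, and they coincide to all orders in the recoil at large rapidity separation.
The leading correction is known in all eight channels, is positive, and cannot be cancelled in
all of them by a flavour-blind selection.

These statements hold at Leading Order and within the ansatz~(\ref{dps}), the framework
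of~\cite{Serino,Kutak1}. KMR densities extend beyond $k_T=P/2$; we have shown that this tail
can only increase the rate, but we have not computed its size, nor the constant $K$
in~(\ref{H}). The price of the new cuts is an azimuthal efficiency of $1/3$ and a threshold on
$P$ twice the minimal jet $p_T$. The single-parton scattering rate with these cuts and the
effect of final-state radiation require a numerical study, which we have not performed.

\end{document}
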